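\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\mb}{\overline{\mathcal{M}}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\um}{\mathfrak{u}^-}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\codim}{codim}

\newtheorem*{thmintro}{Theorem}
\newtheorem*{claim}{Claim}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\begin{document}
\title{Equivariant quantum Schubert positivity via multidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We give a short proof of Mihalcea's positivity theorem for the
equivariant quantum cohomology of $G/P$, by showing that each structure constant is the
multidegree of an effective cycle in a vector space whose weights are negative roots.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=G/P$, where $G$ is a connected, semisimple, complex Lie group and $P$ is a parabolic
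subgroup. General translates of Schubert varieties meet properly (\cite{Kl}), so the
Schubert structure constants of $H^\star(X)$ are nonnegative.

This argument fails in the equivariant cohomology for a maximal torus $T$, because a general
translate is not $T$-stable. Nevertheless, Graham (\cite{Gr}) proved a form of positivity
conjectured by Peterson. Fix a Borel subgroup $B$ with $T\subset B\subset P$, and let
$x_1,\dots,x_r$ be the negatives of the simple roots. Then the structure constants of
$H^\star_T(X)$, in the basis given by the $B$-stable Schubert varieties, belong to
$\z_{\geq 0}[x_1,\dots,x_r]$.

The equivariant quantum cohomology of Givental and Kim (\cite{GK,Kim}) deforms this ring. It
has a Schubert basis $\{\sigma(w)\}$, with multiplication
\[ \sigma(u)\circ\sigma(v)=\sum_{d}\sum_w q^d\,c_{u,v}^{w,d}\,\sigma(w). \]
The polynomials $c_{u,v}^{w,d}\in H^\star_T(pt)$, defined in \S 4, are the equivariant
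quantum Littlewood--Richardson (EQLR) coefficients. We give a new proof of the following
result, which for $d=0$ is Graham's.

\begin{thmintro}[Mihalcea \cite{Mi}]
For every $G/P$ and all $u,v,w,d$, the coefficient $c_{u,v}^{w,d}$ belongs to
$\z_{\geq 0}[x_1,\dots,x_r]$.
\end{thmintro}

Earlier proofs follow one of two methods. Mihalcea applies Graham's theorem on replacing
$T$-stable cycles by cycles stable under a solvable group (\cite{Gr}, Thm.~3.2; see also
\cite{AF}, \S 19.4). He combines it with a transversality lemma from \cite{FW} and with the
duality of the opposite Schubert bases. Xiao and Yue (appendix to \cite{S}) extend this
method, using a refinement of Graham's theorem from \cite{GX}. Anderson and Chen (\cite{AC}),
following \cite{An1,AGM}, treat one monomial at a time. They build a group acting on an
approximation of the Borel construction, out of the sections of a group scheme, and apply the
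Kleiman--Speiser theorem to Cohen--Macaulay subvarieties there. That construction also
underlies the recent extensions to quantum $K$-theory (\cite{BCMP,Y}).

Our proof needs none of these tools. We translate two of the three Schubert conditions by the
opposite unipotent group $U^-$, and we keep the whole family of translates instead of choosing
a general member. The family is $T$-stable even though its members are not, and its parameter
space $U^-\times U^-$ is a representation of $T$ whose weights are negative roots. A dimension
count shows that $c_{u,v}^{w,d}$ is the equivariant class, or \emph{multidegree}, of an
effective cycle in this representation. The cycle is supported on the parameters for which
some curve satisfies the three conditions. Finally, a multidegree is a sum of products of
weights, as one sees by cutting with coordinate hyperplanes. The complete argument is in
\S 5; \S\S 2--4 contain only notation and textbook facts.

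Both ingredients are classical. The positivity of multidegrees and its inductive proof go back
to Joseph (\cite{J}; see also \cite{KM}, \S 1.7). The dimension count is the first step in the
proof of Kleiman's theorem, and translation by the opposite group is already used in
\cite{An1,AGM,AC}. Our contribution is to connect the two, by identifying the EQLR coefficient
with a multidegree. In related work, divisors of flags for which a Schubert problem has a
solution are studied in \cite{BK}, and multidegrees in a unipotent group are used for
non-quantum structure constants in \cite{Z}, \S B.1.8.

\section{Schubert varieties in $G/P$}

Varieties are complex and irreducible, subvarieties are closed, and
$\dim\emptyset=-\infty$. Let $B^-$ be the Borel subgroup opposite to $B$, let $U^-$ be its
unipotent radical, and put $\um=Lie(U^-)$. Then
\[ B\cap U^-=\{1\},\qquad \dim G=\dim B+\dim U^-. \]
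The exponential $\um\to U^-$ is an isomorphism of varieties, equivariant for the adjoint and
conjugation actions of $T$. The weights of $\um$ are the negative roots, each occurring once,
and every negative root is a sum of $x_i$'s.

Let $W^P$ be the set of minimal length representatives for $W/W_P$, where $W$ and $W_P$ are
the Weyl groups of $G$ and $P$. For $w\in W^P$ put
\[ X(w)=\overline{BwP/P},\qquad X^-(w)=\overline{B^-wP/P}. \]
(The second variety is called $Y(w^\vee)$ in \cite{Mi}.) All we use about these varieties is
that the first is $B$-stable and the second is $B^-$-stable.

\section{Equivariant cohomology}

A general reference is \cite{AF}. For a $T$-variety $Z$, the ring
$H^\star_T(Z)=H^\star(ET\times_TZ;\z)$ is an algebra over $\Lambda=H^\star_T(pt)$. As in
\cite{Mi}, a character $\chi$ is identified with $c_1(ET\times_T\cx_\chi)\in\Lambda$.
Equivariantly homotopic maps induce the same pull-back. If $Y$ is a smooth $T$-variety, each
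$T$-stable subvariety $S\subset Y$ has a class $[S]_T\in H^\star_T(Y)$, and each proper
equivariant map $p:Z\to Y$ has a $\Lambda$-linear Gysin map
$p_\star:H^\star_T(Z)\to H^\star_T(Y)$.

A representation $E$ of $T$ contracts equivariantly to its origin, so $H^\star_T(E)=\Lambda$.
The class of a $T$-stable subvariety $D\subset E$ is therefore an element of $\Lambda$. This
is its multidegree, written $\mdeg_E(D)$. For example, $\mdeg_E(E)=1$. If $H$ is a $T$-stable
hyperplane with $E/H\simeq\cx_\beta$, then $\mdeg_E(H)=\beta$, because $H$ is the zero scheme
of an equivariant section of the line bundle $E\times\cx_\beta$.

We need two standard properties of Gysin maps. The Appendix recalls how they follow from
ordinary intersection theory.

\smallskip
{\it 1. Base change.} Let $M$ be a projective $T$-variety with structure map $\pi:M\to pt$.
Let $E$ be a representation, and let $p$ and $\rho$ be the projections of $E\times M$ to $E$
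and to $M$. For $a\in H^\star_T(M)$,
\begin{equation}\label{base}
\pi_\star a=p_\star\rho^\star a\quad\text{in }\Lambda.
\end{equation}

{\it 2. Proper intersections are effective.} Let $\varphi:Z\to Y$ and $p:Z\to Y'$ be
equivariant maps of $T$-varieties, with $Y,Y'$ smooth and $p$ proper. Let $S\subset Y$ be a
$T$-stable subvariety such that $\dim\varphi^{-1}(S)\leq\dim Z-\codim S$. Then
\begin{equation}\label{eff}
p_\star\varphi^\star[S]_T=\sum_i m_i\,[p(V_i)]_T,\qquad m_i\in\z_{\geq0},
\end{equation}
where the $V_i$ are the irreducible components of $\varphi^{-1}(S)$. These are $T$-stable
since $T$ is connected.

\section{Equivariant quantum cohomology}

Let $d\in H_2(X;\z)$ be an effective class, and let $\mb=\mb_{0,3}(X,d)$ be the coarse moduli
space of three-pointed, genus zero stable maps to $X$ of degree $d$. It is a projective
variety (\cite{FP,KP}). The group $G$ acts on it by composition, and the evaluation maps
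$ev_1,ev_2,ev_3:\mb\to X$ are $G$-equivariant. With $\pi:\mb\to pt$ the structure map, the
EQLR coefficient is defined (\cite{Kim}; \cite{Mi}, \S 5) by
\[ c_{u,v}^{w,d}=\pi_\star\bigl(ev_1^\star[X(u)]_T\cdot ev_2^\star[X(v)]_T\cdot
ev_3^\star[X^-(w)]_T\bigr). \]
Put $ev=(ev_1,ev_2,ev_3):\mb\to X^3$. The class of a product of subvarieties is the product
of the classes pulled back from the factors, so the definition reads
\begin{equation}\label{def}
c_{u,v}^{w,d}=\pi_\star ev^\star[S]_T,\qquad S=X(u)\times X(v)\times X^-(w)\subset X^3.
\end{equation}

\section{The positivity theorem}

\subsection{Preliminaries} We begin with the positivity of multidegrees.

\begin{lemma}[cf.\ \cite{J,KM}]\label{mdeg}
Let $E=\cx_{\beta_1}\oplus\dots\oplus\cx_{\beta_N}$, and let $D\subset E$ be a $T$-stable
subvariety. Then $\mdeg_E(D)$ is a nonnegative integer combination of the products
$\prod_{j\in J}\beta_j$, for $J\subset\{1,\dots,N\}$.
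\end{lemma}

\begin{proof} We use induction on $N$. For $N=0$ the multidegree is $1$. For $N>0$, let $H$ be
the sum of the first $N-1$ summands and $\iota:H\to E$ the inclusion. As maps
$\Lambda\to\Lambda$, the pull-back $\iota^\star$ is the identity and $\iota_\star$ is
multiplication by $\iota_\star 1=\beta_N$.

If $D\subset H$, then $\mdeg_E(D)=\iota_\star\mdeg_H(D)=\beta_N\mdeg_H(D)$. Otherwise
$\dim(D\cap H)\leq\dim D-1$, and (\ref{eff}), with $\varphi=\iota$ and $p=id_H$, gives
\[ \mdeg_E(D)=\iota^\star[D]_T=\sum_i m_i\mdeg_H(V_i),\qquad m_i\in\z_{\geq0}, \]
where the $V_i$ are the components of $D\cap H$. In both cases we conclude by the induction
hypothesis for $H$.
\end{proof}

Next, let $f:Z\to X$ be a $G$-equivariant map of varieties. Its fibers are translates of one
another, so they all have dimension $\dim Z-\dim X$. Hence, for every subvariety
$V\subset X$,
\begin{equation}\label{fibers}
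\dim f^{-1}(V)\leq\dim Z-\codim V.
\end{equation}

\begin{lemma}\label{move}
For $x\in X$ and $u\in W^P$, the set $F=\{g\in U^-: gx\in X(u)\}$ has dimension at most
$\dim U^--\codim X(u)$.
\end{lemma}

\begin{proof} Since $X(u)$ is $B$-stable and $B\cap U^-=\{1\}$, multiplication maps
$B\times F$ injectively into $\{g\in G: gx\in X(u)\}$. By (\ref{fibers}), applied to the orbit
map $g\mapsto gx$, the latter set has dimension at most $\dim G-\codim X(u)$. Now subtract
$\dim B$.
\end{proof}

\subsection{Proof of the Theorem}

\begin{thm}\label{main}
For all $u,v,w\in W^P$ and every degree $d$, the EQLR coefficient $c_{u,v}^{w,d}$ belongs to
$\z_{\geq0}[x_1,\dots,x_r]$.
\end{thm}

\begin{proof} Put $E=\um\oplus\um$, and let $p$ and $\rho$ be the projections of
$E\times\mb$ to $E$ and to $\mb$. The map $p$ is proper. Define the $T$-equivariant morphism
\[ \varphi:E\times\mb\longrightarrow X^3,\qquad
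\varphi(\xi,\eta,f)=\bigl(\exp(\xi)\,ev_1(f),\ \exp(\eta)\,ev_2(f),\ ev_3(f)\bigr). \]
Let $V_i$ be the components of $\varphi^{-1}(S)$, with $S$ as in (\ref{def}).

\begin{claim} There are integers $m_i\geq0$ such that
$c_{u,v}^{w,d}=\sum_i m_i\mdeg_E(p(V_i))$.
\end{claim}

The weights of $E$ are negative roots. By the Claim and Lemma \ref{mdeg}, $c_{u,v}^{w,d}$ is
thus a sum of products of negative roots. Each negative root is a sum of $x_i$'s, and the
theorem follows.
\end{proof}

\begin{proof}[Proof of the Claim]
The maps $(\xi,\eta,f)\mapsto\varphi(s\xi,s\eta,f)$, for $0\leq s\leq1$, form an equivariant
homotopy from $ev\circ\rho$ to $\varphi$. By (\ref{def}) and (\ref{base}),
\[ c_{u,v}^{w,d}=\pi_\star ev^\star[S]_T=p_\star\rho^\star ev^\star[S]_T
=p_\star\varphi^\star[S]_T. \]
The Claim will therefore follow from (\ref{eff}) once we check that
\begin{equation}\label{count}
\dim\varphi^{-1}(S)\leq\dim E+\dim\mb-\codim S.
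\end{equation}
The projection $\rho$ sends $\varphi^{-1}(S)$ into $ev_3^{-1}(X^-(w))$, which has dimension at
most $\dim\mb-\codim X^-(w)$ by (\ref{fibers}). The exponential identifies the fiber over a
point $f$ of this set with
\[ \{g\in U^-: g\,ev_1(f)\in X(u)\}\times\{g\in U^-: g\,ev_2(f)\in X(v)\}. \]
By Lemma \ref{move}, this fiber has dimension at most $\dim E-\codim X(u)-\codim X(v)$. Adding
the two bounds gives (\ref{count}).
\end{proof}

\noindent{\it Example.} Let $X=\mathbb{P}^2$ and $d=1$, with $B\subset SL_3$ upper triangular.
Take $X(u)=X(v)=\{[1:0:0]\}$ and $X^-(w)=\{[0:0:1]\}$, so that $c_{u,v}^{w,d}$ is the
coefficient of $q\cdot1$ in the square of the point class. The set $p(\varphi^{-1}(S))$
consists of the pairs $(\xi,\eta)$ for which the three points
\[ \exp(-\xi)[1:0:0],\qquad \exp(-\eta)[1:0:0],\qquad [0:0:1] \]
are collinear. This is the hyperplane $\xi_{21}=\eta_{21}$, whose multidegree is $x_1$. The
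coefficient is indeed $x_1$.

\section{Two complements}

The number of marked points played no role. Take $\mb_{0,k+1}(X,d)$ with $k\geq2$, put
$E=(\um)^{\oplus k}$, and let $\varphi$ translate the first $k$ evaluations. The fibers in the
dimension count now have $k$ factors, and the rest is unchanged. This proves the theorem of
Anderson and Chen as well.

\begin{cor}[\cite{AC}]
For $u_1,\dots,u_k,w\in W^P$, the equivariant Gromov--Witten invariant
\[ \pi_\star\bigl(ev_1^\star[X(u_1)]_T\cdots ev_k^\star[X(u_k)]_T\cdot
ev_{k+1}^\star[X^-(w)]_T\bigr) \]
belongs to $\z_{\geq0}[x_1,\dots,x_r]$.
\end{cor}

For three points, one copy of $\um$ is in fact enough, and this sharpens Theorem \ref{main}.
The case $d=0$ of the next statement is an observation of Knutson about Graham's theorem,
recorded in the introduction of \cite{An2}.

\begin{cor}
The coefficient $c_{u,v}^{w,d}$ is a nonnegative integer combination of products of distinct
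negative roots.
\end{cor}

\begin{proof} Identify $\um$ with $U^-$, and define $\psi:U^-\times\mb\to X^3$ by
$\psi(g,f)=\varphi(g,1,f)$. Since $X^-(w)$ is $U^-$-stable, the rule
$(h,g,f)\mapsto(gh,h,h^{-1}f)$ maps $U^-\times\psi^{-1}(S)$ injectively into
$\varphi^{-1}(S)$. By (\ref{count}),
\[ \dim\psi^{-1}(S)\leq\dim\um+\dim\mb-\codim S. \]
The proof of the Claim therefore applies with $\psi$ and $\um$ in place of $\varphi$ and $E$.
The weights of $\um$ are distinct, so Lemma \ref{mdeg} gives the result.
\end{proof}

\section{Appendix: the two properties of Gysin maps}

Let $p:Z\to Y$ be a proper map of varieties, with $Y$ smooth. The ordinary Gysin map sends $a$
to the Poincar\'e dual of the Borel--Moore class $p_\star(a\cap[Z])$ (see \cite{F}, \S 19.1).
The equivariant Gysin map is obtained by replacing each $T$-variety $Z$ with
\[ Z_n=(\cx^{n+1}\smallsetminus0)^r\times_TZ, \]
where $n$ is large compared with the degrees involved. This is a Zariski locally trivial bundle
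over $(\mathbb{P}^n)^r$ with fiber $Z$. The replacement preserves smoothness, properness,
codimensions and irreducible components, and $[S]_T$ is represented by $[S_n]$. For projective
varieties this is the definition used in \cite{Mi}.

For (\ref{base}), note that $\epsilon:E_n\to(\mathbb{P}^n)^r$ is a vector bundle, whose
pull-back to $M_n$ is $\rho:(E\times M)_n\to M_n$. In Borel--Moore homology, pull-back to a
vector bundle respects fundamental classes and cap products, and it commutes with proper
push-forward. Hence $p_\star\rho^\star a=\epsilon^\star\pi_\star a$, and $\epsilon^\star$ is
our identification of $\Lambda$ with $H^\star_T(E)$.

For (\ref{eff}), we pass to the approximations and drop the index $n$. Since $Y$ is smooth, the
graph of $\varphi$ is regularly embedded in $Z\times Y$. The class $\varphi^\star[S]\cap[Z]$ is
represented by the intersection product of this graph with $Z\times S$ (\cite{F}, \S\S 8.1 and
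19.2). The hypothesis says that the intersection is proper, so the product is $\sum e_i[V_i]$
with integers $e_i\geq1$ (\cite{F}, Prop.~7.1). No assumption on the singularities of $Z$ or
$S$ is needed for this. Finally, $p_\star[V_i]$ is $[p(V_i)]$ times the degree of
$V_i\to p(V_i)$ if that map is generically finite, and is zero otherwise.

\begin{thebibliography}{BCMP}

\bibitem[An1]{An1} D. Anderson, \emph{Positivity in the cohomology of flag bundles (after
Graham)}, arXiv:0711.0983.

\bibitem[An2]{An2} D. Anderson, \emph{Strong equivariant positivity for homogeneous varieties
and back-stable coproduct coefficients}, arXiv:2302.12765.

\bibitem[AC]{AC} D. Anderson and L. Chen, \emph{Positivity of equivariant Gromov--Witten
invariants}, Math. Res. Lett. 22 (2015), 1--9; arXiv:1110.5900.

\bibitem[AF]{AF} D. Anderson and W. Fulton, \emph{Equivariant Cohomology in Algebraic
Geometry}, Cambridge Stud. Adv. Math. 210, Cambridge University Press, 2024.

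\bibitem[AGM]{AGM} D. Anderson, S. Griffeth and E. Miller, \emph{Positivity and Kleiman
transversality in equivariant $K$-theory of homogeneous spaces}, J. Eur. Math. Soc. 13 (2011),
57--84.

\bibitem[BK]{BK} P. Belkale and J. Kiers, \emph{Extremal rays in the Hermitian eigenvalue
problem for arbitrary types}, Transform. Groups 25 (2020), 667--706.

\bibitem[BCMP]{BCMP} A. S. Buch, P.-E. Chaput, L. C. Mihalcea and N. Perrin, \emph{Positivity
in equivariant quantum $K$-theory of $G/P$}, arXiv:2612.35179.

\bibitem[F]{F} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[FP]{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum
cohomology}, in Algebraic Geometry (Santa Cruz 1995), Proc. Sympos. Pure Math. 62, Part 2,
Amer. Math. Soc., 1997, 45--96.

\bibitem[FW]{FW} W. Fulton and C. Woodward, \emph{On the quantum product of Schubert classes},
J. Algebraic Geom. 13 (2004), 641--661.

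\bibitem[GX]{GX} Y. Gao and R. Xiong, \emph{Graham positivity of triple Schubert calculus},
arXiv:2506.09421.

\bibitem[GK]{GK} A. Givental and B. Kim, \emph{Quantum cohomology of flag manifolds and Toda
lattices}, Comm. Math. Phys. 168 (1995), 609--641.

\bibitem[Gr]{Gr} W. Graham, \emph{Positivity in equivariant Schubert calculus}, Duke Math. J.
109 (2001), 599--614.

\bibitem[J]{J} A. Joseph, \emph{On the variety of a highest weight module}, J. Algebra 88
(1984), 238--278.

\bibitem[Kim]{Kim} B. Kim, \emph{On equivariant quantum cohomology}, Internat. Math. Res.
Notices (1996), no. 17, 841--851.

\bibitem[KP]{KP} B. Kim and R. Pandharipande, \emph{The connectedness of the moduli space of
maps to homogeneous spaces}, in Symplectic Geometry and Mirror Symmetry (Seoul 2000), World
Scientific, 2001, 187--201.

\bibitem[Kl]{Kl} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio
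Math. 28 (1974), 287--297.

\bibitem[KM]{KM} A. Knutson and E. Miller, \emph{Gr\"obner geometry of Schubert polynomials},
Ann. of Math. 161 (2005), 1245--1318.

\bibitem[Mi]{Mi} L. C. Mihalcea, \emph{Positivity in equivariant quantum Schubert calculus},
Amer. J. Math. 128 (2006), 787--803; arXiv:math/0407239.

\bibitem[S]{S} M. J. Samuel, \emph{Triple quantum Schubert calculus}, with an appendix by
T. Xiao and Y. Yue, arXiv:2610.31533.

\bibitem[Y]{Y} L. Yang, \emph{Positivity of Schubert structure constants in $QK_T(G/B)$},
arXiv:2612.24173.

\bibitem[Z+]{Z} M. R. Zeng, J. Hasan, X. Yang, E. X. Meng and H. Kvinge, \emph{PatternMiner:
automated mathematical discovery through LLM-guided training and interpretation of small
models}, arXiv:2611.33966.

\end{thebibliography}
\end{document}
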